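\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ed}{\mathsf{E}}
\newcommand{\Pl}{\mathsf{P}}
\newcommand{\me}{\mathbf{e}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\Re}{\mathrm{Re\,}}
\renewcommand{\Im}{\mathrm{Im\,}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
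\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Relative bounds for Hamiltonian lattice gauge theory\\ in the 't~Hooft regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Kogut--Susskind Hamiltonian of $\SU(N)$ lattice gauge theory in any dimension. In a range of strong 't~Hooft couplings which depends neither on $N$ nor on the volume, we construct a gauge covariant unitary map that turns the magnetic interaction into a small relatively bounded perturbation of the electric energy. This gives a mass gap, an isolated glueball band and a linear quark--antiquark potential, uniformly in $N$ and in the volume. In a fixed box, every large $N$ limit point of the gauge invariant spectrum is the spectrum of a free Bose gas.
\end{abstract}

\section{Introduction}

In the Hamiltonian form of lattice gauge theory, space is discrete and time is continuous \cite{KS}. A configuration assigns a matrix $U_e\in\SU(N)$ to each edge of a box in $\Z^d$, $d\geq2$, and a state is a square integrable function of the configuration. The energy is the operator
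\begin{equation}\label{ham}
H_\la=H_0-\la V,\qquad H_0=-\Delta,\qquad V=N\sum_p\Re\Tr U_p .
\end{equation}
Here $U_p$ is the product of the matrices around a plaquette $p$. The Laplacian is normalized so that an edge in the fundamental representation has electric energy $c_N:=1-N^{-2}$. In terms of the usual coupling $g$, the Kogut--Susskind Hamiltonian equals $\frac14g^2N\,H_\la$ up to an additive constant, with $\la=8/(g^2N)^2$. Thus the limit of 't~Hooft \cite{tH} is $N\to\infty$ at fixed $\la$, and strong coupling means small $\la$.

The expected picture at strong coupling goes back to \cite{KS,KSS}. The vacuum is separated by a gap from a band of glueballs, which are dressed loops of electric flux around one plaquette. Two static quarks are joined by a flux string whose energy is proportional to their distance. This picture should hold uniformly in $N$, and the glueballs should cease to interact as $N\to\infty$ \cite{tH,Wit,JS}.

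For fixed $N$, the operator \eqref{ham} is covered by the perturbation theory of gapped quantum lattice systems. This theory was developed by J.~Kirkwood and L.~Thomas \cite{KT} and, for unbounded one-site operators, by D.~Yarotsky \cite{Y1,Y2}. It gives a gap independent of the volume and locates the spectrum near that of $H_0$. However, it needs every local term of the perturbation to be small. A plaquette term in \eqref{ham} has norm $|\la|N^2$, and it maps the electric vacuum to a vector of norm of order $|\la|N$. The admissible range of $\la$ therefore shrinks to a point as $N\to\infty$. See also \cite[Section 8]{Bao} for a recent discussion of the Hamiltonian problem.

More is known about the Euclidean theory. The expansions of K.~Osterwalder and E.~Seiler \cite{OS} and the construction of glueballs by R.~Schor \cite{Sch} again concern fixed $N$. In the 't~Hooft regime, S.~Chatterjee constructed the large $N$ limit of Wilson loops \cite{Cha}; see also \cite{CJ,Lem}. H.~Shen, R.~Zhu and X.~Zhu proved exponential clustering by means of the Bakry--\'Emery criterion \cite{SZZ}. R.~Nissim extended this to $\mathrm U(N)$ \cite{Nis}, and S.~Cao, R.~Nissim and S.~Sheffield proved the area law \cite{CNS}. These results require strong coupling on all plaquettes. The operator \eqref{ham} arises only when the inverse coupling of the time-like plaquettes tends to infinity \cite{Cre}, so they do not apply to it. To our knowledge, even the existence of a gap for \eqref{ham} in an $N$-independent range of $\la$ has remained open.

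Our starting point is the method of D.~Finkelshtein, Yu.~Kondratiev and O.~Kutoviy for spatial birth-and-death dynamics \cite{FKK}. They conjugate the generator so that its main part is multiplication by the total death rate. They then work in a space with a weight $C^{|\eta|}$, exponential in the number of particles, in which the remaining part is relatively bounded with a small bound. The perturbation itself may be arbitrarily large. The same bound solves the stationary equation and, being uniform in a scaling parameter, controls a mean field limit.

The operator \eqref{ham} has a similar structure. Let $E_\la$ be its lowest eigenvalue and $\psi_\la=e^{W_\la}$ its ground state. Then
\begin{equation}\label{gen}
L_\la:=-\psi_\la^{-1}(H_\la-E_\la)\psi_\la=\Delta+2(\nabla W_\la,\nabla\,\cdot\,).
\end{equation}
On a Wilson loop, the diagonal part of $-\Delta$ is essentially the length of the loop, and it plays the role of the death rate. The first order term attaches new loops and plays the role of births. We cannot use an $L^1$ norm of loop coefficients, because at finite $N$ long loops are linearly dependent and the number of ways to join them grows quadratically. We use instead the supremum over a complex neighborhood of the group, of width $r$ in the operator norm. A loop of length $n$ then has weight at most $e^{rn}$, and we show that deaths dominate births in this norm for all $N$ at once.

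Our main result, Theorem~\ref{main}, is the following relative bound. If $(d-1)|\la|\leq10^{-5}$, then there is a unitary operator $J$, commuting with all gauge transformations, such that
\begin{equation}\label{relintro}
e^{-\delta}H_0\leq J^*(H_\la-E_\la)J\leq e^{\delta}H_0,\qquad \delta=2\cdot10^4(d-1)|\la| .
\end{equation}
Hence every excitation energy, in every charge sector, is within a factor $e^{\pm\delta}$ of its value at $\la=0$, whatever $N$ and the volume are. The gap, the glueball band and the linear potential follow at once. We also use \eqref{relintro} to show that glueballs become free as $N\to\infty$. This last result is proved in a fixed box and along subsequences. Nothing is claimed about weak coupling or the continuum limit, and the constants are not optimized.

Several other ingredients are borrowed. Solving for the logarithm of the ground state is the idea of \cite{KT}. On the real group we use Bochner's computation, as in \cite{BE,SZZ}. Keeping a complex drift inside a bounded region is a familiar aim in the theory of complex Langevin equations \cite{AGS,CDK}. The operator $J$ comes from Moser's flow \cite{Mos}, which M.~L\"uscher introduced into Euclidean lattice gauge theory under the name of a trivializing map \cite{Lus}. For Lipschitz bounds on such flows see \cite{KM,FMS}, and for their spectral consequences see \cite{Mil}. The new point is an estimate for the ground state and for this flow which does not depend on $N$ or on the volume.

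The paper is organized in three further sections. Section~\ref{sec2} fixes the notation. In Subsection~\ref{sec31} we prove the basic estimate for holomorphic observables, in Subsection~\ref{sec32} we apply it to the ground state, and in Subsection~\ref{sec33} we prove \eqref{relintro} and apply it to two examples. Section~\ref{sec4} deals with the limit $N\to\infty$.

\section{Basic facts and notation}\label{sec2}

Let $d\geq2$, $N\geq2$, and let $\La\subset\Z^d$ be a finite box containing at least one plaquette. We denote by $\Ed$ the set of its positively oriented edges and by $\Pl$ the set of its plaquettes, each taken with one orientation. An edge belongs to at most $2(d-1)$ plaquettes. The configuration space $K:=\SU(N)^{\Ed}$ carries the Haar probability measure $dU$. For a path $\ell$ we write $U_\ell$ for the ordered product along $\ell$, with $U_{e^{-1}}=U_e^{-1}$. We set $\tr:=N^{-1}\Tr$.

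Let $\kk$ be the Lie algebra of $K$, and let $\kk_\C$ be that of $K_\C:=\SL(N,\C)^{\Ed}$. The bilinear form
\[
(X,Y):=-N\sum_{e\in\Ed}\Tr X_eY_e
\]
is an inner product on $\kk$, with norm $|X|$. We write $\|\cdot\|$ for the operator norm of a matrix and put $\|X\|:=\max_e\|X_e\|$. On $\kk$,
\begin{equation}\label{norms}
N^{1/2}\|X\|\leq|X|\leq N|\Ed|^{1/2}\|X\| .
\end{equation}
If $\{X_a\}$ is an orthonormal basis of one copy of $\mathfrak{su}(N)$, then
\begin{gather}
\sum_a\Tr(X_aA)\Tr(X_aB)=-\tr AB+\tr A\,\tr B,\label{fierz}\\
\sum_a[X_a,[X_a,A]]=-2A\qquad\text{if }\Tr A=0.\label{casimir}
\end{gather}

For a constant $Y$ we set $D_Yf(Z):=\frac{d}{ds}f(Ze^{sY})\big|_{s=0}$, and we define the gradient $\nabla f=(\nabla_ef)_{e\in\Ed}$ by $(\nabla f,Y)=D_Yf$. For a field $B$ with values in $\kk_\C$ we put $D_Bf:=(B,\nabla f)$. The Laplacian is $\Delta=\sum_e\Delta_e$, where $\Delta_e=\sum_aD_{X_a}^2$ acts in the variable $U_e$. All these operators act entrywise on matrix-valued functions. For constant $Y,Y'$ one has $[D_Y,D_{Y'}]=D_{[Y,Y']}$ and $[D_Y,\Delta]=0$. Since $2(\nabla f,\nabla g)=\Delta(fg)-f\Delta g-g\Delta f$, it follows that
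\begin{equation}\label{killing}
\nabla(\nabla f,\nabla g)=D_{\nabla g}\nabla f+D_{\nabla f}\nabla g .
\end{equation}

For $r\geq0$ we consider the compact tube
\[
\T_r:=\bigl\{Z\in K_\C\bigm|\|Z_e\|\leq e^r,\ \|Z_e^{-1}\|\leq e^r\text{ for all }e\bigr\},\qquad\T_0=K .
\]
If $F$ is a scalar function or a $\kk_\C$-valued field, holomorphic near $\T_r$, then $\|F\|_r$ denotes the maximum over $\T_r$ of $|F|$ or of $\|F\|$, respectively. For $Z\in\T_r$ and $|s|\|Y\|\leq r'-r$ we have $Ze^{sY}\in\T_{r'}$. Cauchy's inequality therefore gives
\begin{equation}\label{cauchy}
\|D_BF\|_r\leq\frac{\|B\|_r\|F\|_{r'}}{r'-r},\qquad 0\leq r<r' .
\end{equation}

The function $V=\frac N2\sum_p(\Tr U_p+\Tr U_p^{-1})$ is holomorphic on $K_\C$. Each plaquette containing $e$ contributes to $\nabla_eV$ the traceless part of a matrix $\frac12(A^{-1}-A)$, where $A$ is a product of four factors $Z_{e'}^{\pm1}$. Taking the traceless part at most doubles the norm. Hence $\|\nabla V\|_r\leq4(d-1)e^{4r}$, and in particular
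\begin{equation}\label{gradV}
\|\nabla V\|_{1/5}\leq9(d-1),\qquad\|\nabla V\|_{1/10}\leq6(d-1).
\end{equation}

For real $\la$, the operator $H_\la$ in $L^2(K)$ is self-adjoint and has compact resolvent. Its lowest eigenvalue $E_\la$ is simple, and the normalized eigenfunction $\psi_\la$ is positive. By analytic perturbation theory and elliptic regularity, $\psi_\la(U)$ is smooth in $(\la,U)$.

We need to know that $\psi_\la$ extends to $K_\C$. Let $\F_n$ be the space of polynomials of degree at most $n$ in the entries of the matrices $U_e^{\pm1}$, and let $\Pi_n$ be the orthogonal projection onto $\F_n\ominus\F_{n-1}$. Set
\[
[f]_\rho^2:=\sum_{n\geq0}\rho^{2n}\|\Pi_nf\|_{L^2}^2,\qquad\mathcal E:=\{f\mid[f]_\rho<\infty\text{ for all }\rho\geq1\}.
\]
The constants in the next lemma depend on $N$ and $\La$. They will not enter the final estimates.

\begin{lemma}\label{entire}
Every $f\in\mathcal E$ extends holomorphically to $K_\C$, and $V\mathcal E\subset\mathcal E$. If $f$ is smooth and $(H_\la-z)f\in\mathcal E$ for some $z\in\R$, then $f\in\mathcal E$. In particular, $\psi_\la\in\mathcal E$. Moreover, $\la\mapsto\psi_\la$ is continuous in every norm $\|\cdot\|_r$.
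\end{lemma}

\begin{proof}
The space $\F_n$ is translation invariant, so $\|f\|_0\leq(\dim\F_n)^{1/2}\|f\|_{L^2}$ for $f\in\F_n$. A point of $\T_r$ has the form $Ue^{iX}$ with $U\in K$, $X\in\kk$ and $\|X\|\leq r$. The function $s\mapsto f(Ue^{sX})$ has exponential type at most $rn$ and is bounded on $\R$ by $\|f\|_0$. Hence $\|f\|_r\leq e^{rn}\|f\|_0$. Since $\dim\F_n$ grows polynomially, every $f\in\mathcal E$ extends to $K_\C$, and $\|f\|_r\leq C[f]_\rho$ for a suitable $\rho=\rho(r)$.

As $V\in\F_4$ is real, $\Pi_nV\Pi_m=0$ for $|n-m|>4$. This gives $V\mathcal E\subset\mathcal E$. The projections $\Pi_n$ commute with $H_0$, which has compact resolvent. So the bottom $\kappa_n$ of the spectrum of $H_0$ on the range of $\Pi_n$ tends to infinity. If $(H_\la-z)f=g$, then for large $n$
\[
(\kappa_n-|z|)\|\Pi_nf\|_{L^2}\leq\|\Pi_ng\|_{L^2}+|\la|\,\|V\|_0\sum_{|m-n|\leq4}\|\Pi_mf\|_{L^2}.
\]
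Multiply by $\rho^{\min(n,k)}$ and take the $\ell^2$ norm over $n\geq n_0$. For $n_0$ large, independently of $k$, the terms with $m\geq n_0$ are absorbed by the left side. Letting $k\to\infty$ we obtain $[f]_\rho\leq C(\|f\|_{L^2}+[g]_\rho)$, with $C$ locally bounded in $(\la,z)$. Thus all $[\psi_\la]_\rho$ are locally bounded in $\la$. Together with continuity in $L^2$, this proves the last statement.
\end{proof}

\section{The spectrum at strong coupling}\label{sec3}

The gauge group $\SU(N)^\La$ acts on $K$ by the isometries $U^g_{xy}=g_xU_{xy}g_y^{-1}$, which preserve $V$. For a finite-dimensional unitary representation $\tau$ of the gauge group, the \emph{charge sector} $\HH_\tau$ consists of the vector-valued square integrable functions with $f(U^g)=\tau(g)f(U)$. We denote by
\[
\mathcal M_0^\tau(\la)\leq\mathcal M_1^\tau(\la)\leq\dots
\]
the eigenvalues of $H_\la-E_\la$ in $\HH_\tau$, counted with multiplicity. The index $\tau$ is omitted for the trivial representation.

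At $\la=0$ these numbers are explicit. By the Peter--Weyl theorem, each sector splits into subspaces labelled by irreducible representations $(\sigma_e)_{e\in\Ed}$ of $\SU(N)$. On such a subspace $H_0=\sum_ec(\sigma_e)$, where $c(\sigma)$ is the Casimir eigenvalue. We call the set of edges with nontrivial $\sigma_e$ the \emph{support}. Let $\omega_k$ be the fundamental weights. The Casimir eigenvalue is superadditive in the highest weight, so for $\sigma$ with highest weight $\sum_ka_k\omega_k$
\begin{equation}\label{cas}
c(\sigma)\geq\sum_{k=1}^{N-1}a_k\,\frac{k(N-k)(N+1)}{N^2},
\end{equation}
with equality for a fundamental weight. Hence $c(\sigma)=c_N$ for the defining representation and its dual, and $c(\sigma)\geq\frac43c_N$ for every other nontrivial $\sigma$.

\begin{example}[Glueballs]
Let $\tau$ be trivial. Gauge invariance forbids vertices of degree one in the support. Since $\Z^d$ is bipartite, a nonempty support either is a plaquette $p$ or has at least six edges. In the first case the function is a multiple of a character of $U_p$. Therefore the spectrum of $H_0$ consists of the simple eigenvalue $0$, the eigenvalue $4c_N$, and a subset of $[\frac{16}3c_N,\infty)$. The multiplicity of $4c_N$ is $2|\Pl|$ for $N\geq3$ and $|\Pl|$ for $N=2$.
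\end{example}

\begin{example}[Static quarks]
Let $x\neq y$ and $\tau(g)A=g_xAg_y^{-1}$ on $N\times N$ matrices. The number $\mathcal M_0^\tau(\la)$ is the quark--antiquark potential. The support of a nonzero $f\in\HH_\tau$ must connect $x$ to $y$. Otherwise, apply the central element $e^{2\pi i/N}$ at all vertices of the component of $x$. This leaves $f$ unchanged and also multiplies it by $e^{2\pi i/N}$. Taking $f=U_\ell$ for a shortest path $\ell$, we conclude that $\mathcal M_0^\tau(0)=c_N|x-y|_1$.
\end{example}

\subsection{Estimates for holomorphic observables}\label{sec31}

We first show that, on holomorphic functions, the Laplacian dominates any drift which is small in the operator norm.

\begin{lemma}\label{tube}
Let $r>0$, let $F$ be holomorphic near $\T_r$, and let $\Re F$ attain its maximum over $\T_r$ at $Z$. If $B\in\kk_\C$ satisfies
\begin{equation}\label{small}
e^r\|B\|<\tfrac14\tanh r,
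\end{equation}
then
\begin{equation}\label{hopf}
\Re(\Delta F+D_BF)(Z)\leq-\frac{\pi\tanh r}{16r}\Bigl(\Re F(Z)-\max_K\Re F\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix an edge $e$ and freeze the other variables. Write $Z_e=Pe^{\Theta}Q$ with $P,Q\in\SU(N)$ and $\Theta=\mathrm{diag}(\theta_i)$, where $|\theta_i|\leq r$ and $\sum_i\theta_i=0$. Define
\[
\Phi(Y):=F\bigl(Pe^{\Theta/2}Ye^{\Theta/2}Q\bigr),\qquad l(X):=\Re D_X\Phi(1).
\]
The tensor $\sum_aX_a\otimes X_a$ is invariant under conjugation by $\SL(N,\C)$, so $\Delta_eF(Z)=\sum_aD_{X_a}^2\Phi(1)$. The contribution of $e$ to $\Re D_BF(Z)$ is $l(\tilde B)$, where
\[
\tilde B:=e^{\Theta/2}QB_eQ^{-1}e^{-\Theta/2},\qquad\|\tilde B\|\leq e^r\|B\| .
\]

For $X\in\mathfrak{su}(N)$ and real $s$, the curve $Pe^{sX}e^\Theta e^{sX}Q$ stays in the tube. It corresponds to
\[
Y(s)=e^{sX_-}e^{sX_+}=\exp\Bigl(s(X_-+X_+)+\frac{s^2}2[X_-,X_+]+O(s^3)\Bigr),
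\]
where $X_\pm:=e^{\pm\Theta/2}Xe^{\mp\Theta/2}$. Since $\Re\Phi(Y(s))$ is maximal at $s=0$,
\begin{equation}\label{second}
\Re D_{X_-+X_+}^2\Phi(1)+l([X_-,X_+])\leq0 .
\end{equation}
For diagonal $X$ this says that $\Re D_X^2\Phi(1)\leq0$. Let $\me_{jk}$ denote the matrix units. For $X=\me_{jk}-\me_{kj}$ and for $X=i(\me_{jk}+\me_{kj})$ one finds, with $a=(\theta_j-\theta_k)/2$,
\[
X_-+X_+=2\cosh a\cdot X,\qquad[X_-,X_+]=2\sinh2a\cdot(\me_{jj}-\me_{kk}).
\]
Then \eqref{second} gives $\Re D_X^2\Phi(1)\leq-\tanh a\cdot l(\me_{jj}-\me_{kk})$. Both of these $X$ have $|X|^2=2N$. Summing over an orthonormal basis, we get
\begin{equation}\label{death}
\Re\Delta_eF(Z)\leq-l(\Omega),\qquad\Omega:=\mathrm{diag}(\Omega_j),\quad\Omega_j:=\frac1N\sum_k\tanh\frac{\theta_j-\theta_k}2 .
\end{equation}
If $\theta_j=r$, then the concavity of $\tanh$ on $[0,r]$ and $\sum_k\theta_k=0$ yield
\[
\Omega_j\geq\frac1N\sum_k\frac{r-\theta_k}{2r}\tanh r=\frac12\tanh r .
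\]
In the same way, $\Omega_j\leq-\frac12\tanh r$ if $\theta_j=-r$.

Put $\kappa:=(\tanh r)/(4r)$ and consider the traceless matrix $A:=\tilde B-\Omega+\kappa\Theta$. By \eqref{small}, the compression of $A+A^*$ to the subspace $\{\Theta=r\}$ is negative definite, and its compression to $\{\Theta=-r\}$ is positive definite. The squared singular values of $e^{\Theta/2}e^{tA}e^{\Theta/2}$ are the eigenvalues of
\[
e^{2\Theta}+t\bigl(e^{\Theta/2}A^*e^{3\Theta/2}+e^{3\Theta/2}Ae^{\Theta/2}\bigr)+O(t^2).
\]
By first order perturbation theory, they lie in $[e^{-2r},e^{2r}]$ for small $t>0$. Hence $l(A)\leq0$. Combining this with \eqref{death} and restoring the index $e$, we obtain
\begin{equation}\label{radial}
\Re(\Delta F+D_BF)(Z)\leq-\kappa\sum_el_e(\Theta_e).
\end{equation}

Finally, $Z(\zeta):=(P_ee^{\zeta\Theta_e}Q_e)_e$ belongs to $\T_r$ for $|\Re\zeta|\leq1$. The function $v(\zeta):=\Re F(Z)-\Re F(Z(\zeta))$ is nonnegative and harmonic in this strip, and $v(1)=0$. The map $\tan(\pi\zeta/4)$ sends the strip onto the unit disc. So Harnack's inequality gives $v(t)\geq v(0)\tan\frac{\pi(1-t)}4$ for $0<t<1$. Therefore
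\[
\sum_el_e(\Theta_e)=-v'(1)\geq\frac\pi4\,v(0).
\]
Since $Z(0)\in K$, this and \eqref{radial} prove \eqref{hopf}.
\end{proof}

\begin{remark}
Condition \eqref{small} is the counterpart of the condition in \cite[Subsection 3.1]{FKK} that deaths dominate births. The inward drift $\frac12\tanh r$ does not depend on $N$, and the comparison is made edge by edge. This is why neither $N$ nor $\La$ appears in \eqref{hopf}.
\end{remark}

\begin{proposition}\label{apriori}
Let $r\in\{\frac1{10},\frac15\}$. Let $B$ be a field which is holomorphic near $\T_r$, takes values in $\kk$ on $K$, and satisfies $\|B\|_r\leq\frac1{50}$. Then every $f$ holomorphic near $\T_r$ satisfies
\begin{equation}\label{est}
\|\nabla f\|_r\leq7.2\,\|(\Delta+D_B)\nabla f\|_r .
\end{equation}
\end{proposition}

\begin{proof}
Set $b:=\|(\Delta+D_B)\nabla f\|_r$ and $m:=\|\nabla f\|_0$. We first show that $m\leq2b$. Choose $e$, $U\in K$ and unit vectors $x,y\in\C^N$ such that $G:=\nabla_ef$ satisfies $\Re\langle x,G(U)y\rangle=m$. Let $\{X_a\}$ be an orthonormal basis at the edge $e$. Since $G=\sum_c(D_{X_c}f)X_c$, antisymmetrization and \eqref{casimir} give
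\[
\sum_a[X_a,D_{X_a}G]=\frac12\sum_{a,c}\bigl(G,[X_a,X_c]\bigr)[X_a,X_c]=-\frac12\sum_a[X_a,[X_a,G]]=G .
\]
Consequently, the curves $G_a(s):=e^{sX_a/2}G(Ue^{sX_a})e^{-sX_a/2}$ satisfy
\[
\sum_aG_a''(0)=\Delta_eG+\sum_a[X_a,D_{X_a}G]+\frac14\sum_a[X_a,[X_a,G]]=\Delta_eG+\frac12G .
\]
As $\|G_a(s)\|\leq m$, each function $\Re\langle x,G_a(s)y\rangle$ is maximal at $s=0$. Thus $\Re\langle x,\Delta_eG(U)y\rangle\leq-m/2$. The function $\Re\langle x,Gy\rangle$ on $K$ is maximal at $U$. Hence the operators $\Delta_{e'}$ with $e'\neq e$ give nonpositive contributions at $U$, and the real vector field $D_B$ gives none. This proves $m\leq2b$.

Now choose $e$, $Z\in\T_r$ and unit vectors $x,y$ with $\Re\langle x,\nabla_ef(Z)y\rangle=\|\nabla f\|_r$. For both values of $r$ we have $e^r/50<\frac14\tanh r$. Lemma~\ref{tube}, applied to $F=\langle x,\nabla_ef\,y\rangle$ and $B(Z)$, gives
\[
\|\nabla f\|_r-m\leq\frac{16r}{\pi\tanh r}\,b\leq5.2\,b .\qedhere
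\]
\end{proof}

\subsection{Stationary equation}\label{sec32}

From now on we assume that $\la$ is real and
\begin{equation}\label{range}
\eps:=(d-1)|\la|\leq10^{-5}.
\end{equation}
In terms of $W_\la=\log\psi_\la$, the equation for the ground state reads
\begin{equation}\label{HJ}
\Delta W_\la+(\nabla W_\la,\nabla W_\la)+\la V=-E_\la .
\end{equation}

\begin{proposition}\label{ground}
Under \eqref{range}, the function $\psi_\la$ has no zeros in $\T_{1/5}$, and
\begin{equation}\label{Wbound}
\|\nabla W_\la\|_{1/5}\leq65\,\eps .
\end{equation}
Moreover, every $f$ holomorphic near $\T_{1/10}$ satisfies
\begin{equation}\label{inverse}
\|\nabla f\|_{1/10}\leq8\,\|\nabla L_\la f\|_{1/10}.
\end{equation}
\end{proposition}

\begin{proof}
Let $I$ be the set of those $\la$ in the interval \eqref{range} for which $\psi_\la$ has no zeros in $\T_{1/5}$ and $\|\nabla\psi_\la/\psi_\la\|_{1/5}\leq\frac1{100}$. It contains $0$, since $\psi_0=1$. Let $\la\in I$. The tube retracts onto $K$, so $W_\la$ extends holomorphically to a neighborhood of $\T_{1/5}$, and \eqref{HJ} holds there. Taking the gradient of \eqref{HJ} and using \eqref{killing}, we get
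\[
L_\la\nabla W_\la=-\la\nabla V .
\]
Proposition~\ref{apriori} with $B=2\nabla W_\la$ and \eqref{gradV} give \eqref{Wbound}. Since $65\eps<\frac1{100}$, Lemma~\ref{entire} shows that $I$ is open in the interval.

For $\la\in I$, integrate $\nabla W_\la$ along the segments $t\mapsto(P_ee^{t\Theta_e}Q_e)_e$, $0\leq t\leq1$. This gives $|\psi_\la|\geq e^{-N^2|\Ed|}\min_K\psi_\la$ on $\T_{1/5}$. By Lemma~\ref{entire}, this inequality and the gradient bound pass to limits in $\la$. Thus $I$ is closed, and it is the whole interval.

By \eqref{killing}, $L_\la\nabla f=\nabla L_\la f-2D_{\nabla f}\nabla W_\la$. By \eqref{cauchy} and \eqref{Wbound},
\[
\|2D_{\nabla f}\nabla W_\la\|_{1/10}\leq1300\,\eps\,\|\nabla f\|_{1/10}\leq0.013\,\|\nabla f\|_{1/10}.
\]
Since $7.2\cdot0.013<0.1$, the estimate \eqref{est} implies \eqref{inverse}.
\end{proof}

\subsection{Evolution in the coupling constant}\label{sec33}

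We now transport the Haar measure to the measure $\psi_\la^2\,dU$ by increasing the coupling from $0$ to $\la$.

\begin{theorem}\label{main}
Let $d\geq2$, $N\geq2$, let $\La$ be any finite box, and let \eqref{range} hold. Set $\delta:=2\cdot10^4\eps\leq\frac15$. Then there is a unitary operator $J$ in $L^2(K)$ which commutes with the gauge transformations, preserves the form domain of $H_0$, and satisfies
\begin{equation}\label{rel}
e^{-\delta}H_0\leq J^*(H_\la-E_\la)J\leq e^\delta H_0
\end{equation}
in the sense of quadratic forms. In particular, for every sector $\tau$ and every $j\geq0$,
\begin{equation}\label{eigen}
e^{-\delta}\mathcal M_j^\tau(0)\leq\mathcal M_j^\tau(\la)\leq e^\delta\mathcal M_j^\tau(0).
\end{equation}
\end{theorem}

\begin{proof}
Let $t$ run between $0$ and $\la$, and let a dot denote $\partial_t$. Differentiating the eigenvalue equation, we get $(H_t-E_t)\dot\psi_t=(V+\dot E_t)\psi_t$. Since $\dot\psi_t\perp\psi_t$, there is a unique $\chi_t\perp\psi_t$ with $(H_t-E_t)\chi_t=2\dot\psi_t$. It is real, gauge invariant, and smooth in $(t,U)$. By Lemma~\ref{entire}, both $\dot\psi_t$ and $\chi_t$ belong to $\mathcal E$. Hence, by Proposition~\ref{ground}, the functions $\dot W_t=\dot\psi_t/\psi_t$ and $\phi_t:=\chi_t/\psi_t$ are holomorphic near $\T_{1/5}$. By \eqref{gen},
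\begin{equation}\label{poisson}
L_t\dot W_t=-V-\dot E_t,\qquad L_t\phi_t=-2\dot W_t .
\end{equation}
Applying \eqref{inverse} twice and using \eqref{gradV}, we obtain
\begin{equation}\label{phi}
\|\nabla\dot W_t\|_{1/10}\leq48(d-1),\qquad\|\nabla\phi_t\|_{1/10}\leq768(d-1).
\end{equation}

The next lemma passes from the operator norm to the Riemannian norm.

\begin{lemma}\label{hess}
For $U\in K$, the operator $S_t(U)Y:=D_Y\nabla\phi_t(U)-\frac12[\nabla\phi_t(U),Y]$ on $\kk$ is symmetric, and $|S_t(U)Y|\leq10^4(d-1)|Y|$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{hess}]
We have $([\nabla\phi_t,Y],Y')=D_{[Y,Y']}\phi_t$. Therefore
\[
(S_tY,Y')=\tfrac12(D_YD_{Y'}+D_{Y'}D_Y)\phi_t ,
\]
which is symmetric in $Y,Y'$. By \eqref{cauchy} and \eqref{phi},
\[
\|S_tY\|\leq11\,\|\nabla\phi_t\|_{1/10}\|Y\|\leq8448(d-1)\|Y\| .
\]
This bounds the eigenvalues of $S_t(U)$. The Euclidean norm of a symmetric operator equals its spectral radius.
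\end{proof}

We return to the proof of the theorem. Let $T_t:K\to K$ be the flow
\[
\partial_tT_t(U)=T_t(U)\,\nabla\phi_t(T_t(U)),\qquad T_0=\mathrm{id}.
\]
It commutes with gauge transformations, because they are isometries and preserve $\phi_t$. The second equation in \eqref{poisson} is the continuity equation $\partial_t\psi_t^2+\dv(\psi_t^2\nabla\phi_t)=0$. Hence $T_t$ maps $dU$ to $\psi_t^2\,dU$.

Identify tangent spaces with $\kk$ by left translation, and let $R_t(U):\kk\to\kk$ be the differential of $T_t$ at $U$. Linearizing the flow, we find that $\eta_t=R_t(U)\eta$ solves $\dot\eta_t=D_{\eta_t}\nabla\phi_t+[\eta_t,\nabla\phi_t]$. Equivalently,
\begin{equation}\label{var}
\dot R_t(U)=\bigl(S_t-\tfrac12\ad\nabla\phi_t\bigr)(T_t(U))\,R_t(U).
\end{equation}
The operator $\ad\nabla\phi_t$ is antisymmetric. So Lemma~\ref{hess} gives
\begin{equation}\label{bilip}
e^{-\delta/2}|\eta|\leq|R_\la(U)\eta|\leq e^{\delta/2}|\eta|,\qquad\eta\in\kk .
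\end{equation}

Define $Jf:=\psi_\la\cdot(f\circ T_\la^{-1})$. This operator is unitary, commutes with gauge transformations, and preserves the Sobolev space $H^1(K)$. By \eqref{gen}, for $f\in H^1(K)$
\begin{equation}\label{form}
\langle Jf,(H_\la-E_\la)Jf\rangle=\int_K|\nabla(f\circ T_\la^{-1})|^2\psi_\la^2\,dU=\int_K(M\nabla f,\nabla\bar f\,)\,dU,
\end{equation}
where $M:=(R_\la^{\top}R_\la)^{-1}$. By \eqref{bilip}, $e^{-\delta}\leq M\leq e^\delta$, and \eqref{rel} follows. Acting componentwise, $J$ maps each $\HH_\tau$ onto itself. The min-max principle now gives \eqref{eigen}.
\end{proof}

\begin{remark}
The geometry of $\La$ entered the proof only through \eqref{gradV}. Hence the theorem also holds with periodic boundary conditions. Since \eqref{eigen} covers all levels, it also bounds the trace of $e^{-\beta(H_\la-E_\la)}$ in any sector between the traces of $e^{-\beta e^{\delta}H_0}$ and $e^{-\beta e^{-\delta}H_0}$, for every $\beta>0$.
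\end{remark}

\setcounter{example}{0}
\begin{example}[revisited]
Under \eqref{range}, the gauge invariant spectrum of $H_\la-E_\la$ is contained in
\[
\{0\}\cup\bigl[4c_Ne^{-\delta},\,4c_Ne^{\delta}\bigr]\cup\bigl[\tfrac{16}3c_Ne^{-\delta},\,\infty\bigr).
\]
In particular, the mass gap exceeds $2.4$ for all $N\geq2$ and all $\La$. If $\delta\leq\frac17$, the two intervals are disjoint. The first one then contains exactly $2|\Pl|$ eigenvalues for $N\geq3$, and $|\Pl|$ for $N=2$. Thus the lowest glueball band is isolated, uniformly in $N$ and in the volume.
\end{example}

\begin{example}[revisited]
Under \eqref{range}, the quark--antiquark potential satisfies
\[
e^{-\delta}c_N|x-y|_1\leq\mathcal M_0^\tau(\la)\leq e^{\delta}c_N|x-y|_1
\]
for all $N\geq2$, all $\La$ and all $x\neq y$ in $\La$. Static quarks are therefore confined, with string tension $c_N(1+O(\la))$ uniformly in $N$.
\end{example}

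\section{The 't~Hooft scaling}\label{sec4}

In this section $\La$ and $\la$ are fixed, \eqref{range} holds, and $N\to\infty$. Constants $C$ do not depend on $N$. We work in the gauge invariant sector and with real functions.

Let us first describe the idea. Under the Haar measure, Wilson loops become independent Gaussian variables. By \eqref{form}, the operator $A_N:=J^*(H_\la-E_\la)J$ equals $-\dv M\nabla$. If its coefficients, written in the loop variables, become constant, then the limit is an Ornstein--Uhlenbeck operator, which is the Hamiltonian of a free Bose gas. As in \cite[Section 4]{FKK}, a relative bound which is uniform in the scaling parameter allows us to pass to the limit.

By a \emph{loop} we mean a nonempty closed path in $\La$ without backtracking, also at its base point, considered up to cyclic shifts. Let $|\ell|$ be its length, and let $p(\ell)$ be the largest $p$ for which $\ell$ is a $p$-th power. No loop coincides with its inverse. To each pair $\{\ell,\ell^{-1}\}$ we attach the two functions
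\[
\sqrt{2/p(\ell)}\,\Re\Tr U_\ell,\qquad\sqrt{2/p(\ell)}\,\Im\Tr U_\ell .
\]
We denote the resulting family by $\xi=(\xi_\alpha)_{\alpha\in\mathfrak A}$, and write $|\alpha|$ for the length of the corresponding loop.

We use the following result of J.~Mingo, P.~\'Sniady and R.~Speicher \cite{MSS}. Traces of nontrivial cyclically reduced words in independent Haar unitaries converge in joint moments to a centered Gaussian family. The limit of $\int\Tr U_\ell\Tr U_{\ell'}$ is the number of cyclic shifts which take $\ell'$ to $\ell^{-1}$. Haar integrals over $\mathrm U(N)$ and over $\SU(N)$ agree on polynomials of degree less than $N$. Hence, under $dU$, the family $\xi$ converges in moments to the standard Gaussian product measure $\gamma$ on $\R^{\mathfrak A}$.

Let $\G$ be the space of real polynomials in variables $x_\alpha$, $\alpha\in\mathfrak A$. We give $x_\alpha$ the weight $|\alpha|$, and denote by $\G_n$ the finite-dimensional subspace of polynomials of weighted degree at most $n$.

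\begin{lemma}\label{free}
\begin{enumerate}
\item As $N\to\infty$, $\int_K(\nabla\xi_\alpha,\nabla\xi_\beta)\,dU\to|\alpha|\,\delta_{\alpha\beta}$.
\item Let $s\in\mathbb N$ and $N>2s$. Every real gauge invariant function in the spectral subspace $\{H_0\leq s\}$ has the form $G(\xi)$ with $G\in\G_{2s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{fierz}, $(\nabla\Tr U_\ell,\nabla\Tr U_{\ell'})$ is a sum over pairs of occurrences of one edge in $\ell$ and in $\ell'$. Each term is $\pm(\tr U_aU_b-\tr U_a\tr U_b)$, where $a,b$ are cyclic shifts of $\ell,\ell'$. The sign is plus when the edge is traversed in opposite directions. Normalized traces of nontrivial words tend to zero in $L^2$, so only the terms with $b=a^{-1}$ survive. They occur only for $\ell'=\ell^{-1}$. They have the sign plus, because there is no backtracking, and there are $|\ell|p(\ell)$ of them. This proves the claim.

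2. The representation with highest weight $\omega_k$ is contained in a tensor product of $\min(k,N-k)$ defining or dual representations. By \eqref{cas}, $c(\sigma)\geq\frac12\sum_ka_k\min(k,N-k)$. Hence $\{H_0\leq s\}\subset\F_{2s}$. Average a monomial of degree at most $2s<N$ over the gauge group. At each vertex the averages over $\SU(N)$ and $\mathrm U(N)$ coincide. By Schur--Weyl duality, the result is a linear combination of products of Wilson loops of total length at most $2s$.
\end{proof}

\begin{lemma}\label{conc}
The functions $m_{\alpha\beta}:=(M\nabla\xi_\alpha,\nabla\xi_\beta)$ are bounded uniformly in $N$, and their variances under $dU$ are $O(1/N)$. For every $G\in\G$, the norms $\|A_NG(\xi)\|_{L^2}$ are bounded in $N$.
\end{lemma}

\begin{proof}
We first show that, for $Y,\eta\in\kk$,
\begin{equation}\label{Mlip}
|(D_YM)\eta|\leq C\|Y\|\,|\eta| .
\end{equation}
By \eqref{phi} and \eqref{cauchy}, the operators $S_t$ and $\ad\nabla\phi_t$ extend holomorphically to $\T_{1/20}$, where they are bounded by $C$ on $(\kk_\C,\|\cdot\|)$. Two consequences follow. First, \eqref{var} gives $\|R_tY\|\leq C\|Y\|$. Second, by Cauchy's inequality, $D_YS_t$ and $D_Y\ad\nabla\phi_t$ are bounded on $(\kk,\|\cdot\|)$ by $C\|Y\|$ at every point of $K$. These two operators are symmetric and antisymmetric, respectively. So the spectral radius argument of Lemma~\ref{hess} gives the same bound on $(\kk,|\cdot|)$. Differentiating \eqref{var} in the direction $Y$ and using Gronwall's lemma, we get $|(D_YR_\la)\eta|\leq C\|Y\||\eta|$. Together with \eqref{bilip}, this proves \eqref{Mlip}.

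The gradient of a Wilson loop is $N^{-1}$ times a sum of boundedly many traceless parts of unitary words. Hence $\|\nabla\xi_\alpha\|\leq C/N$ and $\|D_Y\nabla\xi_\alpha\|\leq C\|Y\|/N$. By \eqref{norms} and \eqref{Mlip}, both $\nabla\xi_\alpha$ and $B_\alpha:=M\nabla\xi_\alpha$ satisfy
\begin{equation}\label{Balpha}
|B|\leq C,\qquad|D_YB|\leq C\|Y\| .
\end{equation}
Thus $|m_{\alpha\beta}|\leq C$ and $|D_Ym_{\alpha\beta}|\leq C\|Y\|\leq CN^{-1/2}|Y|$. Since $H_0$ has the gap $c_N\geq\frac34$ in $L^2(K)$, the variance of $m_{\alpha\beta}$ is $O(1/N)$.

For a field $B$ on $K$ set $|DB|^2:=\sum_a|D_{X_a}B|^2$, where $\{X_a\}$ is now an orthonormal basis of the whole of $\kk$. Let $\Gamma$ be a standard Gaussian vector in $\kk$. Its components are $i$ times traceless GUE matrices with entry variance of order $1/N$, so $\mathbb E\|\Gamma\|^2\leq C$. By \eqref{Balpha},
\[
|DB_\alpha|^2=\mathbb E|D_\Gamma B_\alpha|^2\leq C .
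\]
Hence, for $B:=M\nabla G(\xi)=\sum_\alpha\partial_\alpha G(\xi)B_\alpha$, both $|B|$ and $|DB|$ are bounded by a polynomial in $\xi$ independent of $N$. Put $B^a:=(B,X_a)$. Two integrations by parts give
\[
\int_K(\dv B)^2dU=\int_K\Bigl(\sum_{a,c}D_{X_c}B^a\,D_{X_a}B^c-\sum_c\bigl([B,X_c],\nabla B^c\bigr)\Bigr)dU .
\]
By \eqref{casimir}, $\sum_c|[B,X_c]|^2=2|B|^2$, so the integrand is at most $|DB|^2+\sqrt2\,|B||DB|$. The moments of $\xi$ are bounded and $A_NG(\xi)=-\dv B$. This proves the last statement.
\end{proof}

Let $h^0$ be the operator of multiplication by $|\alpha|$ in $\ell^2(\mathfrak A)$. It has compact resolvent.

\begin{theorem}\label{limit}
Let $\La$ be fixed and let \eqref{range} hold. Every sequence $N\to\infty$ has a subsequence with the following property. There is a self-adjoint operator $h$ in $\ell^2(\mathfrak A)$ with
\[
e^{-\delta}h^0\leq h\leq e^\delta h^0
\]
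and with eigenvalues $\mu_1\leq\mu_2\leq\dots$, such that for every $j\geq0$ the eigenvalue $\mathcal M_j(\la)$ converges to the $j$-th term of the nondecreasing arrangement of the numbers
\begin{equation}\label{fock}
\sum_kn_k\mu_k,\qquad n_k\in\{0,1,2,\dots\},\quad\sum_kn_k<\infty .
\end{equation}
\end{theorem}

\begin{proof}
Choose a subsequence along which all limits $h_{\alpha\beta}:=\lim\int m_{\alpha\beta}\,dU$ exist. By Lemma~\ref{free} and the bound $e^{-\delta}\leq M\leq e^\delta$, the form with matrix $(h_{\alpha\beta})$ lies between $e^{-\delta}h^0$ and $e^{\delta}h^0$ on finitely supported vectors. Its closure defines $h$. Consider the form
\[
q(G,G'):=\sum_{\alpha,\beta}h_{\alpha\beta}\int\partial_\alpha G\,\partial_\beta G'\,d\gamma,\qquad G,G'\in\G .
\]
Its closure in $L^2(\gamma)$ is the form of the second quantization of $h$. This operator has compact resolvent, and its eigenvalues $\nu_0\leq\nu_1\leq\dots$ are the numbers \eqref{fock}. Let $q_N$ be the form of $A_N$. By Lemma~\ref{conc} and the convergence of moments, for $G,G'\in\G$
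\begin{equation}\label{formconv}
\langle G(\xi),G'(\xi)\rangle\to\langle G,G'\rangle_\gamma,\qquad q_N(G(\xi),G'(\xi))\to q(G,G').
\end{equation}
Since $\G$ is a core for $q$, the min-max principle gives $\limsup\mathcal M_j(\la)\leq\nu_j$.

For the opposite bound, fix $j$ and let $f_N^0,\dots,f_N^j$ be orthonormal eigenfunctions of $A_N$ with eigenvalues $\mathcal M_0(\la),\dots,\mathcal M_j(\la)$. Pass to a further subsequence along which $\mathcal M_i(\la)\to\nu_i'$ for all $i\leq j$, with $\nu_j'=\liminf\mathcal M_j(\la)$. For $s\in\mathbb N$, let $f_N^{i,s}$ be the projection of $f_N^i$ onto $\{H_0\leq s\}$. By \eqref{rel},
\begin{equation}\label{tail}
\|f_N^i-f_N^{i,s}\|_{L^2}\leq Cs^{-1/2},\qquad q_N(f_N^{i,s},f_N^{i,s})\leq C,
\end{equation}
with $C$ independent of $s$. By Lemma~\ref{free}, $f_N^{i,s}=G_N^{i,s}(\xi)$ with $G_N^{i,s}\in\G_{2s}$ for large $N$. The limiting scalar product in \eqref{formconv} is nondegenerate on the finite-dimensional space $\G_{2s}$, so these polynomials are bounded in $N$. By a diagonal argument, we may assume that $G_N^{i,s}\to G^{i,s}$ for all $i$ and $s$.

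By \eqref{formconv} and \eqref{tail}, the polynomials $G^{i,s}$ converge in $L^2(\gamma)$, as $s\to\infty$, to orthonormal functions $f^i$. Moreover, $q(G^{i,s},G^{i,s})\leq C$. Hence $f^i$ belongs to the domain of $q$, and $G^{i,s}\to f^i$ weakly in that domain. For $G\in\G$, Lemma~\ref{conc} and \eqref{tail} give
\[
\mathcal M_i(\la)\langle f_N^i,G(\xi)\rangle=\langle f_N^i,A_NG(\xi)\rangle=q_N(f_N^{i,s},G(\xi))+O(s^{-1/2}),
\]
uniformly in $N$. Letting $N\to\infty$ and then $s\to\infty$, we obtain $\nu_i'\langle f^i,G\rangle_\gamma=q(f^i,G)$. Thus $f^0,\dots,f^j$ are orthonormal eigenfunctions of the limiting operator, with eigenvalues at most $\nu_j'$. Therefore $\nu_j\leq\nu_j'$, which completes the proof.
\end{proof}

\begin{remark}
The numbers $\mu_k$ are the energies of single glueballs, and \eqref{fock} says that the energy of any collection of glueballs is the sum of their energies. We have not proved that $h$ is independent of the subsequence, and the convergence in Theorem~\ref{limit} is not claimed to be uniform in $\La$. Neither restriction applies to Theorem~\ref{main} or to the two examples.
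\end{remark}

\end{document}
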